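\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\It}{\int_0^t\!\!\int_U}
\newcommand{\IT}{\int_0^T\!\!\int_U}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of well-posedness for the generalised Dean--Kawasaki equation with correlated noise on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

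\begin{document}
\maketitle

\small
\begin{center}
ABSTRACT. We simplify the well-posedness theory for stochastic kinetic solutions of generalised Dean--Kawasaki equations with Dirichlet data. Popat's pathwise $L^1$-contraction is obtained, under weaker hypotheses, from It\^o's formula for the difference of two truncated solutions, without doubling the variables. The same inequality shows that regularised solutions form a Cauchy sequence, which gives existence without tightness or a change of probability space. Existence needs a restriction on the boundary data: we show that it fails for square root noise with zero boundary data.
\end{center}
\vspace{10pt}
\textbf{MSC2020 subject classification:} 60H15, 35K65, 35R60\\
\textbf{Keywords:} Dean--Kawasaki equation, Dirichlet boundary conditions, renormalised solutions
\normalsize

\section{Introduction}
Let $U\subset\R^d$ be a bounded $C^2$ domain. This paper concerns non-negative solutions of
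\begin{equation}\label{eq:DK}
\begin{cases}
\partial_t\rho=\Delta\Phi(\rho)-\nabla\cdot(\sigma(\rho)\circ\dot\xi^F+\nu(\rho)), & \text{on } U\times(0,T],\\
\Phi(\rho)=\bar f, & \text{on } \partial U\times[0,T],\\
\rho(\cdot,0)=\rho_0, & \text{on } U,
\end{cases}
\end{equation}
where the noise is white in time and correlated in space. The examples to keep in mind are $\Phi(\rho)=\rho^m$, $m>0$, and $\sigma(\rho)=\sqrt\rho$. Popat \cite{Pop} states two theorems for \eqref{eq:DK}: stochastic kinetic solutions whose kinetic measures decay at zero satisfy a pathwise $L^1$-contraction, and solutions exist for integrable initial data. We derive both from one inequality.

The idea is as follows. Cut a solution off near zero and near infinity. The result lies in $H^1(U)$, and it solves a stochastic PDE in which the kinetic measure appears only as a source term at the two cutoff levels. The difference of two such truncations vanishes on $\partial U$. We can therefore apply It\^o's formula to its positive part, with no boundary terms, and bound the source by its mass.

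Theorem \ref{thm:unique} contains the uniqueness theorem of \cite{Pop} in full. The existence theorem cannot be proved exactly as it is stated there, because Proposition \ref{prop:counter} is a counterexample to it. Theorem \ref{thm:exist} is a corrected version. It covers all positive constant boundary data, all smooth data bounded away from zero, and zero data when $\sigma'\in L^2(0,1)$. Remark \ref{rem:scope} lists what it leaves out.

\subsection{Background and relevant literature}
The equation goes back to Dean \cite{Dea} and Kawasaki \cite{Kaw}. For smooth $\sigma$, entropy solutions were constructed by Dareiotis and Gess \cite{DG} on the torus and by Du, Liu and Wang \cite{DLW} on domains. The square root was first treated by Fehrman and Gess \cite{FG}, to whom the solution concept is due. They prove uniqueness by convolving two kinetic functions in space and velocity. They prove existence by fractional time regularity, tightness, Skorokhod representation and the Gy\"ongy--Krylov lemma. Popat \cite{Pop} adapts these arguments to domains, adding an analysis of a boundary layer. The later works that we know of, such as \cite{Feh,PW,LZ}, keep the doubling of variables.

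Our method is that of renormalised solutions. Comparing truncations, and showing that approximations are Cauchy, is the strategy of Blanchard and Murat \cite{BM}. Sapountzoglou and Zimmermann \cite{SZ1,SZ2} carried it over to stochastic $p$-Laplace equations whose noise does not involve the gradient. We approximate the positive part in the manner of Yamada and Watanabe \cite{YW}, and prove It\^o's formula by mollification as in Krylov \cite{Kry}.

Several further ingredients have a source. The cancellation in \eqref{eq:R} and the handling of the cutoff errors have counterparts in \cite{FG}. Correcting test functions by harmonic functions is an idea of \cite{Pop}, and weighted $L^1$ inequalities for \eqref{eq:DK} appear in \cite{PW}. Fehrman \cite{Feh} observed, for non-degenerate noise and no-flux boundary conditions, that the logarithm in the It\^o correction controls the set $\{\rho=0\}$; Lemma \ref{lem:vacuum} relies on the same effect. Working in $H^{-1}$ is classical for porous medium equations \cite{LR}, and a variational approach to a mollified Dean--Kawasaki equation is in \cite{DKP}. No result of \cite{Pop} or \cite{FG} is used below.

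\subsection{Organisation and main contributions}
Section \ref{sec:setup} recalls the definitions. Section \ref{sec:unique} proves the key inequality, Proposition \ref{prop:kato}, and deduces uniqueness. Its proof rests on the concavity of a trapezoidal cutoff. It needs no convolution in the velocity variable, no normal coordinates at the boundary, and no lower bound on the kinetic measure.

In Section \ref{sec:exist} we cut off $\sigma$ and change no other coefficient. The resulting equation is monotone in $H^{-1}$, because the It\^o correction absorbs the noise, so its Galerkin approximations converge strongly. The a priori estimates come from one family of test functions, and Proposition \ref{prop:kato} then removes the cutoff. The counterexample is in Section \ref{sec:counter}.

\section{Setup and kinetic formulation}\label{sec:setup}
We write $\|\cdot\|_p$ for the norm of $L^p(U)$, $\hat\eta$ for the outward normal, and $c$ for a constant that may change from line to line.

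\subsection{Definition of the noise}
Let $B^k$, $k\in\mathbb N$, be independent $d$-dimensional Brownian motions with respect to a filtration $(\mathcal F_t)$ satisfying the usual conditions. Given $f_k\in C^1(U)$, put $\xi^F=\sum_kf_kB^k$ and
\[
F_1=\sum_kf_k^2,\qquad F_2=\sum_kf_k\nabla f_k,\qquad F_3=\sum_k|\nabla f_k|^2 .
\]
\begin{assumption}[Noise]\label{ass:noise}
The functions $F_1,F_2,F_3$ are continuous and bounded on $U$, and $\nabla\cdot F_2$ is bounded.
\end{assumption}
Note that $\nabla F_1=2F_2$ and $|F_2|^2\le F_1F_3$. The It\^o form of \eqref{eq:DK} is
\begin{equation}\label{eq:ito}
d\rho=\nabla\cdot\Big(\nabla\Phi(\rho)+\tfrac12F_1\sigma'(\rho)^2\nabla\rho+\tfrac12(\sigma\sigma')(\rho)F_2-\nu(\rho)\Big)dt-\sum_k\nabla(f_k\sigma(\rho))\cdot dB^k .
\end{equation}

\subsection{Definition of stochastic kinetic solution}
A \emph{kinetic measure} is a random non-negative Radon measure $q$ on $U\times(0,\infty)\times[0,T]$ such that $t\mapsto\int_0^t\psi\,dq$ is predictable for all $\psi\in C_c^\infty(U\times(0,\infty))$. Here $\int_0^t\psi\,dq$ is the integral over $U\times(0,\infty)\times[0,t]$, and we omit the limits when $t=T$. For $A\subset(0,\infty)$ we abbreviate $q(U\times A\times[0,T])$ to $q(A)$. The following is the definition used in \cite{Pop}.

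\begin{definition}[Stochastic kinetic solution]\label{def:sol}
Let $\rho_0\in L^1(\Omega;L^1(U))$ be non-negative and $\mathcal F_0$-measurable. A stochastic kinetic solution is a non-negative predictable process $\rho\in L^1(\Omega\times[0,T];L^1(U))$, with continuous paths in $L^1(U)$ and $\rho(0)=\rho_0$, for which there is a kinetic measure $q$ such that the following hold.
\begin{enumerate}
\item $\sigma(\rho)\in L^2(\Omega\times[0,T]\times U)$ and $\nu(\rho)\in L^1(\Omega\times[0,T]\times U)$.
\item For each $k\in\mathbb N$, $(\Phi(\rho)\wedge k)\vee\frac1k$ lies in $L^2(\Omega\times[0,T];H^1(U))$ and has trace $(\bar f\wedge k)\vee\frac1k$.
\item $\delta_0(\xi-\rho)\Phi'(\xi)|\nabla\rho|^2\le q$ almost surely.
\item $\E\, q([M,M+1])\to0$ as $M\to\infty$.
\item For all $\psi\in C_c^\infty(U\times(0,\infty))$ and $t\in(0,T]$, almost surely,
\begin{align}\label{eq:kinetic}
\int_U\int_0^{\rho(s)}\psi\,d\xi\,\Big|_{s=0}^t
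={}&-\It\Big(\Phi'\nabla\rho+\tfrac12F_1\sigma'^2\nabla\rho+\tfrac12\sigma\sigma'F_2\Big)\cdot\nabla_x\psi-\int_0^t\partial_\xi\psi\,dq\nonumber\\
&+\frac12\It\big(\sigma\sigma'\nabla\rho\cdot F_2+\sigma^2F_3\big)\partial_\xi\psi-\It\psi\,\nabla\cdot\nu(\rho)\nonumber\\
&-\sum_k\It\psi\,\nabla(f_k\sigma(\rho))\cdot dB^k,
\end{align}
where functions of $\xi$ under $\It$ are evaluated at $\xi=\rho$.
\end{enumerate}
We say that $q$ \emph{decays at zero} if, almost surely,
\begin{equation}\label{eq:decay}
\liminf_{a\to0}\,a^{-1}q([a/2,a])=0 .
\end{equation}
\end{definition}

The term containing $q$ in \eqref{eq:kinetic} is right-continuous in $t$ and the others are continuous. Hence the identity holds almost surely for all $t$ at once, and that term is continuous too. We will have $\Phi'>0$, so point two says that the truncation of $\rho$ to any compact subinterval of $(0,\infty)$ lies in $L^2(\Omega\times[0,T];H^1(U))$. Its trace is the same truncation of
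\[
b:=\Phi^{-1}(\bar f),
\]
where $b=\infty$ if $\bar f\ge\sup\Phi$.

\section{Uniqueness}\label{sec:unique}
Section \ref{sec:cutoffs} rewrites the kinetic equation as an equation for a truncation of the solution. Section \ref{sec:uproof} compares two truncations and then removes the cutoffs.

\subsection{Assumptions and cutoff functions}\label{sec:cutoffs}
\begin{assumption}[Uniqueness assumptions]\label{ass:unique}
The functions $\Phi,\sigma,\nu$ are continuous on $[0,\infty)$ and satisfy the following.
\begin{enumerate}
\item On $(0,\infty)$ we have $\Phi,\sigma\in C^{1,1}_{loc}$, $\nu\in C^1$ and $\Phi'>0$. Also $\Phi(0)=0$.
\item $\sigma^2(\xi)\le c\xi$ on $[0,1]$, and $\Sigma(\xi):=\sup_{[0,\xi]}\sigma^2\le c(1+\xi+\sigma^2(\xi))$ on $[0,\infty)$.
\item Either $\nabla\cdot F_2=0$, or $\sigma\sigma'$ is bounded on $(0,1]$.
\end{enumerate}
\end{assumption}

This follows from the uniqueness assumptions of \cite{Pop}, where $\sigma\in C^{1,1}_{loc}([0,\infty))$ gives point three. It also follows from \cite[Asm.~4.1]{FG}, and it admits $\sigma=\sqrt{\cdot}$ for every noise.

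\begin{definition}[Trapezoidal cutoffs]
The \emph{ramp} on an interval is the continuous function that is $0$ to its left, $1$ to its right and affine on it. For $\beta\in\cB:=\{(3/4)^j:j\ge1\}$ let $\phi_\beta$ be the ramp on $[\beta,4\beta/3]$, and let $\vartheta_M$ be the ramp on $[M,M+1]$. A \emph{trapezoid} is a function $h=\phi_\beta-\vartheta$, where $\vartheta$ is the ramp on some interval to the right of $4\beta/3$. At a corner, the derivative means the average of the one-sided derivatives.
\end{definition}

Let $S,\Phi_h,\sigma_h,\nu_h,\Psi_h,G_h,N_h$ be the primitives, vanishing at zero, of
\[
h,\qquad h\Phi',\qquad h\sigma',\qquad h\nu',\qquad h\sigma'^2,\qquad h'\sigma\sigma',\qquad h'\sigma ,
\]
respectively. Thus $\sigma_h=h\sigma-N_h$. We define $G$ and $N$ for ramps in the same way, and write $G_\beta,N_\beta$ for $G_{\phi_\beta},N_{\phi_\beta}$. Since $2\sigma\sigma'=(\sigma^2)'$,
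\begin{equation}\label{eq:ramps}
\begin{gathered}
|G_\beta|\le c,\qquad |N_\beta|\le c\sqrt\beta,\qquad \phi_\beta'\sigma^2\le c\one_{[\beta,4\beta/3]},\\
\big(|G_{\vartheta_M}|+N_{\vartheta_M}^2+\vartheta_M'\sigma^2\big)(\xi)\le c\one_{\xi\ge M}\Sigma(\xi\wedge(M+1)).
\end{gathered}
\end{equation}
The errors at the upper cutoff will therefore be measured by
\[
\cE_M(\rho):=\IT\one_{\rho\ge M}\,\Sigma(\rho\wedge(M+1)).
\]

Take $\psi=\varphi(x)h(\xi)$ in \eqref{eq:kinetic}. This is justified by mollifying $h$ with an even kernel and using dominated convergence. We find that, when tested against $\varphi\in C_c^\infty(U)$,
\begin{equation}\label{eq:renorm}
dS(\rho)=(\nabla\cdot J+r)\,dt-\int h'(\xi)\,q(\cdot,d\xi,dt)-\sum_kZ_k\cdot dB^k,
\end{equation}
where
\begin{align*}
J&=\nabla\Phi_h(\rho)+\tfrac12F_1\nabla\Psi_h(\rho)+\tfrac12(h\sigma\sigma')(\rho)F_2-\nu_h(\rho),\\
r&=\tfrac12F_2\cdot\nabla G_h(\rho)+\tfrac12F_3(h'\sigma^2)(\rho),\\
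Z_k&=h(\rho)\nabla(f_k\sigma(\rho))=\nabla(f_k\sigma_h(\rho))+N_h(\rho)\nabla f_k .
\end{align*}
We say that $(\rho,q)$ \emph{solves the equation on the support of $h$} if $\rho\ge0$ is predictable and $L^1$-continuous, its truncation $\bar\rho$ to that support lies in $L^2(\Omega\times[0,T];H^1(U))$, and \eqref{eq:renorm} holds.

\subsection{Uniqueness proof}\label{sec:uproof}
We begin with the form of It\^o's formula that we need.

\begin{lemma}[It\^o's formula with a measure]\label{lem:ito}
Let $w\in L^2(\Omega\times[0,T];H^1(U))$ be bounded, predictable and $L^1$-continuous, with non-positive trace. Suppose that
\[
dw=(\nabla\cdot J+r)\,dt+d\mu-\sum_kZ_k\cdot dB^k
\]
when tested against $C_c^\infty(U)$. Here $J$, $r$ and the $\ell^2$-valued $(Z_k)$ are predictable and square integrable on $\Omega\times[0,T]\times U$, and $\mu$ is an adapted signed Radon measure on $U\times[0,T]$. Let $\eta\in C^2(\R)$ vanish on $(-\infty,0]$, with $0\le\eta'\le1$ and $\eta''$ bounded. Then for Lipschitz $\varphi\ge0$, almost surely for all $t$,
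\begin{align*}
\int_U\eta(w)\varphi\,\Big|_0^t\le{}&\|\varphi\|_\infty\,\mu^+(U\times[0,T])+\It\eta'(w)(r\varphi-J\cdot\nabla\varphi)\\
&+\It\eta''(w)\varphi\Big(\frac12\sum_k|Z_k|^2-J\cdot\nabla w\Big)-\sum_k\It\eta'(w)\varphi Z_k\cdot dB^k .
\end{align*}
\end{lemma}

\begin{proof}
Suppose first that $\varphi$ has compact support, and let a superscript $\varepsilon$ denote mollification in $x$. For small $\varepsilon$ and each $x$ in the support of $\varphi$, the process $w^\varepsilon(x,\cdot)$ is a continuous real semimartingale. Apply the one-dimensional It\^o formula to $\eta(w^\varepsilon)$, integrate against $\varphi$, and integrate the term $\nabla\cdot J^\varepsilon$ by parts. Since $0\le\eta'\le1$, the measure contributes at most $\|\varphi\|_\infty\mu^+(U\times[0,T])$. The other terms converge as $\varepsilon\to0$, because $w^\varepsilon,\nabla w^\varepsilon,J^\varepsilon,r^\varepsilon$ and $(Z_k^\varepsilon)$ converge in $L^2$.

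In general, apply this to $\varphi\iota_\gamma$, where $\iota_\gamma=(\gamma^{-1}\dist(\cdot,\partial U)-1)_+\wedge1$, and let $\gamma\to0$. The only extra term is $\It\varphi\,\eta'(w)J\cdot\nabla\iota_\gamma$. Now $\eta'(w)\in H_0^1(U)$, so $\eta'(w)/\dist(\cdot,\partial U)$ is square integrable by Hardy's inequality. Also $|\nabla\iota_\gamma|\le2/\dist(\cdot,\partial U)$, and $\nabla\iota_\gamma$ is supported within $2\gamma$ of $\partial U$. Hence the extra term tends to zero.
\end{proof}

Given two processes $\rho^1,\rho^2$ and a function $\Lambda$ of $\xi$, write
\[
[\Lambda]:=\one_{\rho^1>\rho^2}\big(\Lambda(\rho^1)-\Lambda(\rho^2)\big)=\Lambda(\rho^1\vee\rho^2)-\Lambda(\rho^2).
\]
For a trapezoid $h=\phi_\beta-\vartheta$, set
\[
Q_h:=\int\vartheta'\,dq^1+\int\phi_\beta'\,dq^2,\qquad
\cM^{h,\varphi}_t:=\sum_k\It\big(f_k[\sigma_h]\nabla\varphi-\varphi[N_h]\nabla f_k\big)\cdot dB^k .
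\]

\begin{proposition}[Comparison of two truncations]\label{prop:kato}
Let $(\rho^1,q^1)$ and $(\rho^2,q^2)$ solve the equation on the support of $h$, with $S(\rho^1)\le S(\rho^2)$ on $\partial U$. Let $\varphi\ge0$ be Lipschitz with $\Delta\varphi$ bounded. Then almost surely, for all $t$,
\begin{align}\label{eq:kato}
\int_U[S]\varphi\,\Big|_0^t\le{}&\|\varphi\|_\infty Q_h+\cM^{h,\varphi}_t
+\frac12\It\Big(\varphi F_3\sum_{i=1}^2|h'\sigma^2|(\rho^i)-[G_h]\nabla\cdot(\varphi F_2)\Big)\nonumber\\
&+\It\Big([\Phi_h]\Delta\varphi+\tfrac12[\Psi_h]\nabla\cdot(F_1\nabla\varphi)+\big([\nu_h]-\tfrac12[h\sigma\sigma']F_2\big)\cdot\nabla\varphi\Big).
\end{align}
\end{proposition}

\begin{proof}
Fix a convex $\eta$ as in Lemma \ref{lem:ito} with $\eta'=1$ on $[1,\infty)$. Apply the lemma to $w=S(\rho^1)-S(\rho^2)$ and $\eta_\delta=\delta\eta(\cdot/\delta)$. The measure comes from $-h'dq^1+h'dq^2$, so its positive part has mass at most $Q_h$.

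\smallskip\noindent\textbf{Second order term.}
Put
\[
h_i=h(\bar\rho^i),\quad p_i=h_i\nabla\bar\rho^i,\quad a_i=\Phi'(\bar\rho^i)^{1/2},\quad s_i=\sigma'(\bar\rho^i),\quad g_i=h_i\sigma(\bar\rho^i).
\]
Then $\nabla w=p_1-p_2$, $J^i=(a_i^2+\frac12F_1s_i^2)p_i+\frac12g_is_iF_2-\nu_h(\bar\rho^i)$ and $Z^i_k=f_ks_ip_i+g_i\nabla f_k$. Expanding, the factor multiplying $\eta_\delta''(w)\varphi$ is
\begin{align}\label{eq:R}
R={}&-|a_1p_1-a_2p_2|^2+\Big((a_1-a_2)^2+\tfrac12F_1(s_1-s_2)^2\Big)p_1\cdot p_2+\tfrac12F_3(g_1-g_2)^2\nonumber\\
&+\tfrac12F_2\cdot\Big((g_1-g_2)(s_1p_1-s_2p_2)-(s_1-s_2)(g_2p_1-g_1p_2)\Big)\nonumber\\
&+\big(\nu_h(\bar\rho^1)-\nu_h(\bar\rho^2)\big)\cdot(p_1-p_2).
\end{align}
The first term is non-positive. The functions $(\Phi')^{1/2},\sigma',h\sigma,\nu_h$ are Lipschitz on the support of $h$. So each of the other terms has one factor of size $|\bar\rho^1-\bar\rho^2|$, and a second factor, $p_i$ or $g_1-g_2$, that contains $h_1$ or $h_2$. Since $h$ is concave on its support, the trapezium rule underestimates its integral:
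\[
\tfrac12(h_1+h_2)\,|\bar\rho^1-\bar\rho^2|\le\Big|\int_{\bar\rho^2}^{\bar\rho^1}h\Big|=|w| .
\]
Therefore $R\le c_h|w|(1+|\nabla\bar\rho^1|^2+|\nabla\bar\rho^2|^2)$. As $|w|\eta_\delta''(w)\le c\one_{0<w<\delta}$, the integral of $\eta_\delta''(w)\varphi R_+$ tends to zero with $\delta$ by dominated convergence.

\smallskip\noindent\textbf{First order terms.}
As $\delta\to0$ we have $\eta_\delta(w)\to[S]$ and $\eta_\delta'(w)\to\one_{w>0}=\one_{\bar\rho^1>\bar\rho^2}$ boundedly. For $\Lambda\in\{\Phi_h,\Psi_h,G_h,\sigma_h\}$,
\[
\one_{\bar\rho^1>\bar\rho^2}\nabla\big(\Lambda(\rho^1)-\Lambda(\rho^2)\big)=\nabla[\Lambda],\qquad [\Lambda]=\Lambda(\bar\rho^1\vee\bar\rho^2)-\Lambda(\bar\rho^2)\in H_0^1(U).
\]
Integrating each of these four gradients by parts gives \eqref{eq:kato}.
\end{proof}

We next let $\beta\to0$ in the martingale. Define $\cM^{\vartheta,\varphi}$ like $\cM^{h,\varphi}$, with $N_h$ and $\sigma_h$ replaced by $-N_\vartheta$ and $(1-\vartheta)\sigma+N_\vartheta$. By \eqref{eq:ramps}, this changes both functions by at most $c\sqrt\beta$. Doob's inequality gives
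\begin{equation}\label{eq:mart}
\begin{gathered}
\E\sup_t|\cM^{h,\varphi}-\cM^{\vartheta,\varphi}|^2\le c_\varphi\beta,\qquad \E\sup_t|\cM^{\vartheta,\varphi}|^2\le c_{\vartheta,\varphi},\\
\E\sup_t|\cM^{\vartheta_M,1}|^2\le c\sum_i\E\,\cE_M(\rho^i).
\end{gathered}
\end{equation}
The first bound is summable over $\beta\in\cB$, so $\cM^{h,\varphi}\to\cM^{\vartheta,\varphi}$ uniformly, almost surely.

Now take $\varphi=1$ and $\vartheta=\vartheta_M$. The second line of \eqref{eq:kato} disappears, and \eqref{eq:ramps} gives
\begin{align}\label{eq:stab}
\sup_t\int_U[S]\le{}&\|(\rho^1(0)-\rho^2(0))_+\|_1+Q_h+\sup_t|\cM^{h,1}|+V_\beta\nonumber\\
&+c\sum_i\Big(\cE_M(\rho^i)+\IT\one_{[\beta,4\beta/3]}(\rho^i)\Big),
\end{align}
where
\[
V_\beta:=\sup_t\Big|\It[G_\beta]\,\nabla\cdot F_2\Big| .
\]
If $\nabla\cdot F_2=0$, or if $\sigma^2(\xi)=o(\xi)$ at zero, then $V_\beta\to0$ deterministically and the next lemma can be skipped. The lemma is there for the square root with general noise. In that case $[G_\beta]$ tends to $\frac12\one_{\rho^1>0=\rho^2}$ rather than to zero.

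\begin{lemma}[The vacuum term]\label{lem:vacuum}
Fix $\vartheta$. There are numbers $\kappa_\beta\to0$, numbers $\omega_\alpha$ tending to zero with $\alpha$, and continuous functions $e_\beta:[0,\infty)\to[0,c]$ tending to zero pointwise, with the following property. In the situation of Proposition \ref{prop:kato}, for each $\alpha\in(0,1)$,
\[
V_\beta\le\omega_\alpha+c\sum_i\IT e_\beta(\rho^i)+|\kappa_\beta|\,(c_\alpha Q_h+L_\alpha),
\]
where the random variable $L_\alpha$ does not depend on $\beta$ and $\E L_\alpha\le c_\alpha$. The constants do not depend on the solutions.
\end{lemma}

\begin{proof}
We may assume that $\sigma\sigma'$ is bounded on $(0,1]$. Let $\ell=\frac12\log(F_1+\alpha)$, which is Lipschitz and has bounded Laplacian, and let
\[
D_\alpha:=\nabla\cdot(F_1\nabla\ell)=\frac{F_1}{F_1+\alpha}\nabla\cdot F_2+\frac{2\alpha|F_2|^2}{(F_1+\alpha)^2}.
\]
As $\alpha\to0$, the functions $D_\alpha$ are uniformly bounded and converge pointwise. Since $F_1\nabla\ell\to F_2$ boundedly, their limit is $\nabla\cdot F_2$. Hence $D_\alpha\to\nabla\cdot F_2$ in $L^1(U)$.

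Apply \eqref{eq:kato} with the two weights $\varphi_\pm=\|\ell\|_\infty\pm\ell$, and recall that $[S]\ge0$. The functions $S$, $\Phi_h$, $G_h$, $h'\sigma^2$, $h\sigma\sigma'$ and $\nu_h=h\nu-\int_0^\cdot h'\nu$ are bounded uniformly in $\beta$. Only $\Psi_h$ need not be. We conclude that
\[
\sup_t\Big|\It[\Psi_h]D_\alpha\Big|\le c_\alpha Q_h+L_\alpha,\qquad L_\alpha:=c_\alpha+2\sum_\pm\sup_{\beta,t}|\cM_t^{h,\varphi_\pm}| ,
\]
and $\E L_\alpha\le c_\alpha$ by \eqref{eq:mart}.

Put $\kappa_\beta=G_\beta(\infty)/(1+\Psi_h(\infty))$ and $e_\beta=|G_\beta-\kappa_\beta\Psi_h|\le2\sup|G_\beta|$. We check that both tend to zero.
If $\sigma'\in L^2(0,1)$, then $\sigma^2(\xi)\le\xi\int_0^\xi\sigma'^2=o(\xi)$, so $\sup|G_\beta|\to0$.
Otherwise $\Psi_h(\infty)\to\infty$, so $\kappa_\beta\to0$. Moreover $e_\beta(0)=0$, and for fixed $\xi>0$ and small $\beta$,
\[
e_\beta(\xi)=|\kappa_\beta|\Big(1+\int_\xi^\infty(1-\vartheta)\sigma'^2\Big)\to0 .
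\]
The lemma follows, with $\omega_\alpha=c\|\nabla\cdot F_2-D_\alpha\|_1$, from the decomposition
\[
[G_\beta]\nabla\cdot F_2=[G_\beta](\nabla\cdot F_2-D_\alpha)+[G_\beta-\kappa_\beta\Psi_h]D_\alpha+\kappa_\beta[\Psi_h]D_\alpha .\qedhere
\]
\end{proof}

\begin{theorem}[Comparison and contraction]\label{thm:unique}
Suppose that Assumptions \ref{ass:noise} and \ref{ass:unique} hold. Let $\rho^1,\rho^2$ be stochastic kinetic solutions with initial data $\rho_0^1,\rho_0^2\in L^1(\Omega;L^1(U))$ and boundary data $\bar f^1\le\bar f^2$. If $q^2$ decays at zero, then almost surely
\[
\sup_{t\in[0,T]}\|(\rho^1(t)-\rho^2(t))_+\|_1\le\|(\rho_0^1-\rho_0^2)_+\|_1 .
\]
In particular, if $\bar f^1=\bar f^2$ and both measures decay at zero, then almost surely
\begin{equation}\label{eq:contraction}
\sup_{t\in[0,T]}\|\rho^1(t)-\rho^2(t)\|_1\le\|\rho_0^1-\rho_0^2\|_1 .
\end{equation}
\end{theorem}

\begin{proof}
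Almost surely, \eqref{eq:stab} and Lemma \ref{lem:vacuum} hold for all $\beta\in\cB$, $M\in\mathbb N$ and rational $\alpha$. For small $a$, the interval $[a/2,a]$ contains $[\beta,4\beta/3]$ for some $\beta\in\cB$, and then $\int\phi_\beta'\,dq^2\le6a^{-1}q^2([a/2,a])$. So by \eqref{eq:decay} there is a random sequence $\beta\to0$ in $\cB$ along which $\int\phi_\beta'\,dq^2\to0$.

Fix $M$ large enough that $\E\,q^1([M,M+1])<\infty$. Along the random sequence $Q_h$ is bounded, so Lemma \ref{lem:vacuum} gives $\limsup V_\beta\le\omega_\alpha$ for every rational $\alpha$. Thus $V_\beta\to0$. Passing to the limit in \eqref{eq:stab}, with $S_M=\int_0^\cdot(1-\vartheta_M)$, we obtain
\[
\sup_t\int_U[S_M]\le\|(\rho_0^1-\rho_0^2)_+\|_1+q^1([M,M+1])+\sup_t|\cM^{\vartheta_M,1}|+c\sum_i\cE_M(\rho^i).
\]
By point one of Definition \ref{def:sol} and Assumption \ref{ass:unique}, $\Sigma(\rho^i)$ is integrable, so $\E\,\cE_M(\rho^i)\to0$. By point four and \eqref{eq:mart}, the last three terms therefore tend to zero in $L^1(\Omega)$ as $M\to\infty$. Since $[S_M]$ increases to $(\rho^1-\rho^2)_+$, the first claim follows. Exchanging the solutions and adding gives \eqref{eq:contraction}.
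\end{proof}

In contrast to \cite{Pop}, the initial data need not have finite entropy, and no condition on the oscillation of $\nu$ is used.

\section{Existence}\label{sec:exist}
We solve a regularised equation in Section \ref{sec:reg} and estimate its solution in Sections \ref{sec:apriori} and \ref{sec:decay}. The limit is taken in Section \ref{sec:limit}. Assumptions \ref{ass:noise} and \ref{ass:unique}, and the two assumptions below, are in force until the end of that section.

\subsection{Assumptions and the regularised equation}\label{sec:reg}
Write
\[
\Theta(\xi)=\int_0^\xi(\Phi')^{1/2},\qquad \Psi(\xi)=\int_1^\xi\sigma'^2,\qquad W(\xi)=1+\xi+\Phi(\xi).
\]
\begin{assumption}[Growth]\label{ass:growth}
The product $\sigma\sigma'$ is bounded on $(0,1]$, and for some $m>0$,
\[
\Phi(\xi)\le c(1+\xi^m),\qquad \xi^{(m+1)/2}\le c(1+\Theta(\xi)),\qquad \sigma^2+|\nu|^2\le cW .
\]
\end{assumption}

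\begin{assumption}[Boundary data]\label{ass:boundary}
We have $b\in H^1(\partial U)$, and one of the following holds.
\begin{enumerate}
\item[(a)] $0<\inf b\le\sup b<\infty$.
\item[(b)] $b=0$ and $\sigma'\in L^2(0,1)$.
\item[(c)] $F_1$ is constant, and $\bar f$ and $F_1\Psi(b)$ lie in $L^2(\partial U)$.
\end{enumerate}
\end{assumption}

\begin{remark}[Scope]\label{rem:scope}
Assumption \ref{ass:growth} is part of the existence assumptions of \cite{Pop}. The statement of the existence theorem there does not list the uniqueness assumptions or $b\in H^1(\partial U)$, but its proof uses both, and so does ours. Case (c) is the condition of \cite{Pop} for non-constant data. That paper treats the primitive of $F_1\sigma'^2$ as a function of $\xi$ alone, which amounts to taking $F_1$ constant.

Two situations are left out. The first is $b=0$ with $\sigma'\notin L^2(0,1)$, where existence is false in general by Proposition \ref{prop:counter}. The second is non-constant $F_1$ together with non-constant $b$ that is unbounded or not bounded away from zero. We neither prove nor disprove existence in that situation.
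\end{remark}

We first work with the boundary data $b^\epsilon=b\vee\epsilon$, taking $\epsilon=0$ if $\log(b\wedge1)\in H^1(\partial U)$ and $\epsilon\in(0,1]$ otherwise. Either way $\log(b^\epsilon\wedge1)\in H^1(\partial U)$, and $\epsilon=0$ in case (a). Define
\[
I=[\inf b^\epsilon,\sup b^\epsilon]\ \text{ in cases (a) and (b)},\qquad I=\{1\}\ \text{ in case (c)}.
\]
Let $n$ be large enough that $I\subset(1/n,n)$. Choose $\zeta_n\in C_c^\infty((\frac1{2n},2n);[0,1])$ equal to $1$ near $[1/n,n]$. The \emph{regularised equation} is \eqref{eq:ito} with $\sigma$ replaced by $\sigma_n=\zeta_n\sigma$. Its initial value is $(\rho_0\vee\frac1n)\wedge n$ and its trace is $b_n=(b^\epsilon\vee\frac1n)\wedge n$.

\begin{proposition}[Solution of the regularised equation]\label{prop:reg}
The regularised equation has a predictable, $L^2$-continuous weak solution $\rho_n\in L^2(\Omega\times[0,T];H^1(U))$ with values in $[\frac1{2n},2n]$. It satisfies \eqref{eq:kinetic}, with $\sigma_n$ in place of $\sigma$ and
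\[
q_n=\delta_0(\xi-\rho_n)\Phi'(\xi)|\nabla\rho_n|^2 .
\]
Besides $\psi\in C_c^\infty(U\times(0,\infty))$, one may take any finite sum $\psi=\sum_i\varphi_i(x)H_i(\xi)$ with $\psi(x,b_n)=0$ on $\partial U$, where $\varphi_i\in H^1(U)\cap L^\infty(U)$ and $H_i$ is Lipschitz and piecewise $C^1$.
\end{proposition}

\begin{proof}
Constants in this proof depend on $n$. Outside $[\frac1{2n},2n]$, redefine $\Phi$ to be affine and $\nu$ to be constant, keeping $\Phi'$ and $\nu$ continuous. Let $\Psi_n=\int_1^\cdot\sigma_n'^2$, and write $\rho=g+z$, where $g$ is the harmonic extension of $b_n$. The equation for $z\in H_0^1(U)$ has drift and noise coefficients
\[
\mathsf A(z)=\Delta\big(\Phi(\rho)+\tfrac12F_1\Psi_n(\rho)\big)+\nabla\cdot\big((\tfrac12\sigma_n\sigma_n'-\Psi_n)(\rho)F_2-\nu(\rho)\big),\qquad
\mathsf B_{k,i}(z)=-\partial_i(f_k\sigma_n(\rho)).
\]
Let $\|y\|_{-1}=\|\nabla(-\Delta)^{-1}y\|_2$, with the Dirichlet Laplacian. Norms of $\mathsf B$ include the $\ell^2$ sum over $(k,i)$.

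\smallskip\noindent\textbf{Coercivity and monotonicity.}
The terms $F_1\sigma_n'^2|\nabla\rho|^2$ cancel in the second of the following bounds:
\begin{equation}\label{eq:coercive}
\|\mathsf A(z)\|_{-1}+\|\mathsf B(z)\|_2\le c(1+\|\nabla z\|_2),\qquad
2\langle\mathsf A(z),z\rangle+\|\mathsf B(z)\|_2^2\le c-c^{-1}\|\nabla z\|_2^2 .
\end{equation}
Extension by zero and Plancherel's theorem give $\sum_i\|\partial_iu\|_{-1}^2\le\|u\|_2^2$ for $u\in L^2(U)$. So, with $y=z-\tilde z$, the Cauchy--Schwarz inequality gives
\[
\|\mathsf B(z)-\mathsf B(\tilde z)\|_{-1}^2\le\int_UF_1\big(\sigma_n(\rho)-\sigma_n(\tilde\rho)\big)^2\le\int_UF_1\big(\Psi_n(\rho)-\Psi_n(\tilde\rho)\big)y .
\]
The right hand side cancels the contribution of $\frac12\Delta(F_1\Psi_n)$ to $2(\mathsf A(z)-\mathsf A(\tilde z),y)_{-1}$. The first order part of $\mathsf A$ contributes at most $c\|y\|_2\|y\|_{-1}$, and $\Phi'$ is bounded below. Hence
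\begin{equation}\label{eq:monotone}
2(\mathsf A(z)-\mathsf A(\tilde z),y)_{-1}+\|\mathsf B(z)-\mathsf B(\tilde z)\|_{-1}^2\le c\|y\|_{-1}^2-c^{-1}\|y\|_2^2 .
\end{equation}

\noindent\textbf{Galerkin approximation.}
Let $\Pi_j$ project onto the first $j$ Dirichlet eigenfunctions, and let $\lambda_j$ be the $j$th eigenvalue. The projection is orthogonal in both $L^2$ and $H^{-1}$. The projected equation is an SDE with Lipschitz coefficients. By \eqref{eq:coercive}, its solution $z^j$ is bounded in $L^2(\Omega\times[0,T];H^1_0(U))$. For $j<j'$ and $y=z^{j'}-z^j$ we have
\begin{align*}
\big((\Pi_{j'}-\Pi_j)\mathsf A(z^j),y\big)_{-1}&\le\lambda_j^{-1}\|\mathsf A(z^j)\|_{-1}\|\nabla z^{j'}\|_2,\\
\|\Pi_{j'}\mathsf B(z^{j'})-\Pi_j\mathsf B(z^j)\|_{-1}^2&\le\|\mathsf B(z^{j'})-\mathsf B(z^j)\|_{-1}^2+\lambda_j^{-1}\|\mathsf B(z^{j'})\|_2^2,
\end{align*}
and $\|y(0)\|_{-1}^2\le c/\lambda_j$. It\^o's formula for $\|y\|_{-1}^2$, together with \eqref{eq:monotone} and Gr\"onwall's lemma, gives $\E\int_0^T\|y\|_2^2\le c/\lambda_j$.

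So $z^j$ converges strongly in $L^2$ to some $z\in L^2(\Omega\times[0,T];H_0^1(U))$. Tested against an eigenfunction, $\mathsf A$ and $\mathsf B$ are Lipschitz on $L^2$, so $z$ solves the equation. A process in $L^2(\Omega\times[0,T];H_0^1)$ with square integrable initial value in $L^2(U)$, drift in $H^{-1}$ and noise coefficient in $L^2(U;\ell^2)$ has an $L^2$-continuous version \cite[Thm.~4.2.5]{LR}. We set $\rho_n=g+z$.

\smallskip\noindent\textbf{Kinetic equation.}
Repeat the proof of Lemma \ref{lem:ito} for $\int_0^{\rho_n}\psi\,d\xi$. There is no measure now, so we get an equality. Corners of $H_i$ are smoothed before the cutoff $\iota_\gamma$ is removed, and Hardy's inequality applies since $\psi(\cdot,\rho_n)\in H_0^1(U)$. The terms $F_1\sigma_n'^2|\nabla\rho_n|^2$ cancel, and the result is \eqref{eq:kinetic}.

Use this first for $\psi=(\xi-2n)_+$ and $\psi=-(\frac1{2n}-\xi)_+$. Both $\sigma_n$ and $\nu'$ vanish where these functions do not, so $\|(\rho_n-2n)_+\|_2$ and $\|(\frac1{2n}-\rho_n)_+\|_2$ cannot increase. Thus $\rho_n$ stays in $[\frac1{2n},2n]$, where $\Phi$ and $\nu$ were not changed. As $\rho_n$ is bounded, the argument applies to all the stated $\psi$.
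\end{proof}

In particular $\rho_n$ is a stochastic kinetic solution of the regularised equation, and $q_n$ vanishes near zero. So Theorem \ref{thm:unique} applies for each fixed $n$. Also, $(\rho_n,q_n)$ solves the \emph{original} equation on the support of every trapezoid supported in $[1/n,n]$.

\subsection{A priori estimates for the regularised equation}\label{sec:apriori}
In this section constants do not depend on $n$, $\epsilon$ or $\rho_0$. We use Ne\v cas' estimate \cite[Thm.~4.24]{McL}: if $v\in H^1(U)$ is harmonic and its trace lies in $H^1(\partial U)$, then
\begin{equation}\label{eq:necas}
\|v\|_{H^1(U)}+\|\partial_{\hat\eta}v\|_{L^2(\partial U)}\le c\|v\|_{H^1(\partial U)} .
\end{equation}

\begin{lemma}[Basic inequality]\label{lem:basic}
Let $H$ be continuous, non-decreasing, piecewise affine and zero on $I$. Fix $a\in I$, let $v$ be the harmonic extension of $H(b_n)$, and put
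\[
X=\int_U\Big(\int_a^{\rho_n}H-v\rho_n\Big),\qquad G(\xi)=\int_a^\xi H'\sigma_n\sigma_n' .
\]
Then $X$ is a martingale plus an absolutely continuous process, whose derivative is at most
\[
-\int_U(H'\Phi')(\rho_n)|\nabla\rho_n|^2+\frac12\int_U\big(F_3H'\sigma_n^2-G\,\nabla\cdot F_2\big)(\rho_n)+c\|H(b_n)\|_{H^1(\partial U)}\Big(\int_UW(\rho_n)\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Take $\psi=H(\xi)-v(x)$ in Proposition \ref{prop:reg}. In cases (a) and (b) we have $v=0$. The functions $G(\rho_n)$ and $\int_a^{\rho_n}H\nu'$ vanish on $\partial U$, and integration by parts gives the claim.

In case (c) we have $F_2=0$. Since $v$ is harmonic, the terms involving $\nabla v$ or $\nu$ add up to
\[
\int_{\partial U}\big(\Phi(b_n)+\tfrac12F_1\Psi(b_n)\big)\partial_{\hat\eta}v+\int_{\partial U}\hat\eta\cdot\int_1^{b_n}H'\nu-\int_U\nu(\rho_n)\cdot\nabla v .
\]
As $b_n$ lies between $b$ and $1$, both $\Phi(b_n)$ and $F_1\Psi(b_n)$ are bounded in $L^2(\partial U)$. Also $|\int_1^{b_n}H'\nu|\le c|H(b_n)|W(b\vee1)^{1/2}$. The claim follows from \eqref{eq:necas}, $|\nu|^2\le cW$ and $W\ge1$.
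\end{proof}

\begin{proposition}[Energy and integrability estimates]\label{prop:est}
The following hold.
\begin{enumerate}
\item The family $\{\rho_n(t)\}_{n,\epsilon,t}$ is uniformly integrable on $\Omega\times U$. As $M\to\infty$, $\sup_t\|(\rho_n-M)_+\|_1\to0$ in probability, uniformly in $n$ and $\epsilon$.
\item $\E\IT W(\rho_n)+\E\,q_n((0,M])\le c_M(1+\E\|\rho_0\|_1)$ for every $M$.
\item $\sup_t\E\|\rho_n(t)\|_2^2+\E\IT|\nabla\Theta(\rho_n)|^2\le c(1+\E\|\rho_0\|_2^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $u=1+\rho_n$.

\smallskip\noindent\textbf{Energy inequality.}
Take $H'=\one_{\R\setminus I}$ in Lemma \ref{lem:basic}. After adding a constant to $X$, we have $c^{-1}\|u\|_2^2\le X\le c\|u\|_2^2$. The function $\Theta_H=\int_a^\cdot H'(\Phi')^{1/2}$ differs from $\Theta$ by a bounded amount. Since $\Theta(b)^2\le b\bar f$, the trace of $\Theta_H(\rho_n)$ is bounded in $L^2(\partial U)$. The Sobolev--Poincar\'e inequality and Assumption \ref{ass:growth} give, for all $p>m+1$ close enough to $m+1$,
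\[
\|u\|_p^{m+1}\le c\big(1+\|\nabla\Theta_H(\rho_n)\|_2^2\big).
\]
The last two terms in Lemma \ref{lem:basic} are at most $c\int_Uu^{m\vee1}$, which Young's inequality absorbs. Thus, up to a martingale,
\begin{equation}\label{eq:energy}
dX+c^{-1}\Big(\int_U\one_{\rho_n\notin I}|\nabla\Theta(\rho_n)|^2+\|u\|_p^{m+1}\Big)dt\le c\,dt .
\end{equation}

\noindent\textbf{Point one.}
Let $\rho_n^K$ be the regularised solution built from $\rho_0\wedge K$. By Theorem \ref{thm:unique},
\begin{equation}\label{eq:split}
\sup_t\|\rho_n-\rho_n^K\|_1\le\|(\rho_0-K)_+\|_1 .
\end{equation}
For $\rho^K_n$, the process $X+c(T-t)$ is a non-negative supermartingale by \eqref{eq:energy}. Hence $\E\|\rho_n^K(t)\|_2^2\le c_K$ and $\mathbb P(\sup_t\|\rho_n^K\|_2^2>\lambda)\le c_K/\lambda$. Together with \eqref{eq:split}, this proves point one. Taking $K=1$ also gives $\E\|\rho_n(t)\|_1\le c(1+\E\|\rho_0\|_1)$.

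\smallskip\noindent\textbf{The bound on $W$.}
If $m\le1$, the last estimate suffices. For $m>1$ we use an interpolation argument of Nash type. For $R\in\mathbb N$, let $\E_R$ denote expectation conditional on the $\mathcal F_0$-event $\{R-1\le\|\rho_0\|_1<R\}$. Put
\[
Y=\E_RX,\qquad D=\E_R\|u\|_p^{m+1},\qquad P=\E_R\|u\|_m^m .
\]
By \eqref{eq:energy}, $Y'\le c-c^{-1}D$. By \eqref{eq:split} with $K=1$, $\E_R\|u\|_1^2\le cR^2$.

We bound $P$ in two ways. First, H\"older's inequality gives $PY^{1/2}\le cD$. Second, for $s\in\{2,m\}$ and $\lambda=(s-1)/(p-1)$ we have $\int_Uu^s\le\|u\|_1^{1-\lambda}\|u\|_p^{p\lambda}$. Fix $p$ so close to $m+1$ that $\frac{1-\lambda}2+\frac{p\lambda}{m+1}\le1$ for both values of $s$. H\"older's inequality on $\Omega$ then gives
\[
\E_R\int_Uu^s\le cR^s\big(D/R^{m+1}\big)^{p\lambda/(m+1)} .
\]
With $\theta=1-(m+1)/p>0$, the cases $s=m$ and $s=2$ combine to $PY^{1+\theta}\le cR^{1+2\theta}D$.

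Therefore $P\le c\gamma(Y)D$, where $\gamma(y)=y^{-1/2}\wedge R^{1+2\theta}y^{-1-\theta}$. Since $Y\ge c^{-1}$,
\[
\int_0^TP\le c\int_0^T\gamma(Y)(c-Y')\le c+c\int_0^\infty\gamma\le cR .
\]
Averaging over $R$ gives the bound on $W$.

\smallskip\noindent\textbf{The bound on $q_n$.}
Take $H'=\one_{(0,M]\setminus I}$ in Lemma \ref{lem:basic}. The functions $H$, $v$, $G$, $H'\sigma_n^2$ and the norm $\|H(b_n)\|_{H^1(\partial U)}$ are bounded by $c_M$. This bounds $\E\,q_n((0,M]\setminus I)$ as required. In cases (b) and (c) we are done, since $q_n$ does not charge a single level.

In case (a), fix a trapezoid $h$ equal to $1$ near $I$, and test with $\psi=h(\xi)(\xi-g(x))$, where $g$ is the harmonic extension of $b$. Then $\partial_\xi\psi=1$ on $I$. On the support of $h$ all coefficients are bounded and $\Phi'$ is bounded below. Every term other than the one containing $q_n$ is at most linear in $\nabla\rho_n$. So the finite number $Z=\E\,q_n(\operatorname{supp}h)$ satisfies
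\[
Z\le c+c\,\E\,q_n(\operatorname{supp}h\setminus I)+c\sqrt Z .
\]
This completes point two. Point three follows from \eqref{eq:energy} and the bound on $q_n(I)$.
\end{proof}

\subsection{Decay of the kinetic measure at infinity and at zero}\label{sec:decay}
Fix $\rho_0$ and $\epsilon$. By Helly's theorem we may pass to a subsequence along which the images of $\mathbb P\otimes dt\otimes dx$ under $\rho_n$ converge weakly to a finite measure $\pi$ on $[0,\infty)$, with $\int W\,d\pi<\infty$. For bounded upper semicontinuous $e$ we then have $\limsup_n\E\IT e(\rho_n)\le\int e\,d\pi$. Since $\Sigma\le cW$, dominated convergence gives
\begin{equation}\label{eq:helly}
\lim_{M\to\infty}\limsup_n\E\,\cE_M(\rho_n)=0,\qquad
\lim_{\beta\to0}\limsup_n\E\IT\big(e_\beta+\one_{[\beta,4\beta/3]}\big)(\rho_n)=0,
\end{equation}
where $e_\beta$ is given by Lemma \ref{lem:vacuum} for any fixed $\vartheta$.

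\begin{proposition}[Uniform decay]\label{prop:decay}
There are numbers $\varpi_M\to0$, independent of $n$ and $\epsilon$, such that for large $M$ and $n\ge M+1$,
\begin{equation}\label{eq:top}
\E\,q_n([M,M+1])\le\varpi_M+c\,\E\,\cE_M(\rho_n).
\end{equation}
Moreover,
\begin{equation}\label{eq:bottom}
\lim_{\beta\to0}\limsup_n\E\int\phi_\beta'\,dq_n=0 .
\end{equation}
\end{proposition}

\begin{proof}
Take $H=\vartheta_M$ in Lemma \ref{lem:basic}. Then $H(b_n)=\vartheta_M(b)$ tends to zero in $H^1(\partial U)$ as $M\to\infty$. So $0\le v\le1$ and $v\to0$ in $L^2(U)$. We have
\[
X_0-X_T\le\|(\rho_0-M)_+\|_1+\int_Uv\rho_n(T).
\]
Now \eqref{eq:top} follows from \eqref{eq:ramps} and points one and two of Proposition \ref{prop:est}.

Next take $H=\phi_\beta-1$, with $\beta$ small and $n\ge1/\beta$. Then
\[
\|H(b_n)\|_{H^1(\partial U)}\le c\big\|\one_{b^\epsilon<2\beta}\big(1+|\nabla\log(b^\epsilon\wedge1)|\big)\big\|_{L^2(\partial U)}\to0\qquad\text{as }\beta\to0 .
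\]
So $-1\le v\le0$ and $v\to0$ in $L^2(U)$. Also $X_T\ge0$ and $X_0\le c\beta+\int_U|v|(1+\rho_0)$. Hence, with $o(1)$ uniform in $n$,
\[
\E\int\phi_\beta'\,dq_n\le o(1)+c\,\E\IT\one_{[\beta,4\beta/3]}(\rho_n)+\E\Big|\IT\big(G_\beta(\infty)-G_\beta(\rho_n)\big)\nabla\cdot F_2\Big| .
\]
In particular the left hand side is bounded. The middle term is handled by \eqref{eq:helly}, and the last term is zero in case (c).

In cases (a) and (b), let $\vartheta$ be the ramp on $[\frac12\inf I,\inf I]$. The constant $\rho^1=1+\sup I$, with $q^1=0$, solves the equation on the support of $h=\phi_\beta-\vartheta$. Take $\rho^2=\rho_n$. Then $S(\rho^1)=S(\rho^2)$ on $\partial U$, $[G_\beta]=G_\beta(\infty)-G_\beta(\rho_n)$, and $\E Q_h=\E\int\phi_\beta'\,dq_n$ is bounded. So the last term is at most $\E V_\beta$, and Lemma \ref{lem:vacuum} and \eqref{eq:helly} give \eqref{eq:bottom}.
\end{proof}

\subsection{Existence of a solution}\label{sec:limit}
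We first record that solutions are closed under strong convergence.

\begin{lemma}[Passing to the limit]\label{lem:closure}
Let $(\rho_j,q_j)$ satisfy point three of Definition \ref{def:sol}, and satisfy \eqref{eq:kinetic} for each fixed $\psi$ once $j$ is large. Let them satisfy point two with boundary data that converge almost everywhere to $\bar f$. Suppose that $\rho_j\to\rho$ in probability in $C([0,T];L^1(U))$, that
\[
\sup_j\E\Big(\IT W(\rho_j)+q_j((0,M])\Big)<\infty\ \text{ for all }M,\qquad
\lim_{M\to\infty}\limsup_j\E\,q_j([M,M+1])=0 .
\]
Then $\rho$ is a stochastic kinetic solution with boundary data $\bar f$. Its kinetic measure is the almost sure vague limit of a subsequence of $q_j$.
\end{lemma}

\begin{proof}
Point one of the definition follows from Fatou's lemma. The truncations of $\rho_j$ are bounded in $L^2(\Omega\times[0,T];H^1(U))$, so they converge weakly there, which gives point two.

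In \eqref{eq:kinetic}, every gradient of the solution can be removed by the identity
\[
\int_U\Lambda(x,\rho)\cdot\nabla\rho=-\int_U\int_0^\rho\nabla_x\cdot\Lambda(x,\xi)\,d\xi,
\]
where $\Lambda$ has compact support in $U\times(0,\infty)$. Apart from the term containing $q_j$, all integrands then become bounded continuous functions of $\rho_j$ (with values in $\ell^2$ for the noise). These terms converge in probability, uniformly in $t$. Hence so does $\int_0^t\partial_\xi\psi\,dq_j$.

Given $\phi\in C_c^\infty(U\times(0,\infty))$, let $\psi$ be $\int_0^\xi\phi$ multiplied by a smooth cutoff that falls from $1$ to $0$ on $[M,M+1]$. For large $M$ we have $|\partial_\xi\psi-\phi|\le c_\phi\one_{[M,M+1]}$. So $\int_0^t\phi\,dq_j$ also converges in probability, uniformly in $t$, to a continuous adapted process. Along a diagonal subsequence, $q_j$ therefore converges vaguely, almost surely, to a kinetic measure $q$ that satisfies \eqref{eq:kinetic}.

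For an open interval $A$ we have
\begin{equation}\label{eq:fatou}
\E\,q(A)\le\liminf_j\E\,q_j(A).
\end{equation}
With $A=(M-1,M+2)$ this gives point four. Finally, along the subsequence $q_j$ is almost surely bounded on compact sets, so the truncated gradients converge weakly in $L^2_{loc}$ almost surely. For continuous, compactly supported $\phi\ge0$, weak lower semicontinuity of the $L^2$ norm of $(\phi\Phi')^{1/2}(\rho_j)\nabla\rho_j$ gives point three.
\end{proof}

\begin{theorem}[Existence]\label{thm:exist}
Suppose that Assumptions \ref{ass:noise}, \ref{ass:unique}, \ref{ass:growth} and \ref{ass:boundary} hold. For every non-negative $\mathcal F_0$-measurable $\rho_0\in L^1(\Omega;L^1(U))$ there is a stochastic kinetic solution $\rho$ on the given probability space, with the following properties.
\begin{enumerate}
\item If $\log(b\wedge1)\in H^1(\partial U)$, as in case (a), then $q$ decays at zero, and $\rho$ is the only solution with this property.
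\item In every case $\rho$ is the largest solution with the given data, and the largest solutions satisfy \eqref{eq:contraction}.
\item The pair $(\rho,q)$ satisfies the estimates in points two and three of Proposition \ref{prop:est}.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Removing the regularisation.}
Fix $\epsilon$, and apply \eqref{eq:stab} to $\rho^1=\rho_n$ and $\rho^2=\rho_{n'}$. For large $n,n'$ both solve the original equation on the support of $h=\phi_\beta-\vartheta_M$, and $S(\rho_n)$ and $S(\rho_{n'})$ have the same trace. By \eqref{eq:mart}, Lemma \ref{lem:vacuum}, \eqref{eq:helly} and Proposition \ref{prop:decay},
\[
\lim_{M\to\infty}\limsup_{\beta\to0}\limsup_{n,n'\to\infty}\E\sup_t\int_U[S]=0 .
\]
Moreover $(\rho_n-\rho_{n'})_+\le[S]+2\beta+(\rho_n-M)_+$. By point one of Proposition \ref{prop:est} and symmetry, $\rho_n$ is Cauchy in probability in $C([0,T];L^1(U))$. By Lemma \ref{lem:closure}, its limit $u_\epsilon$ is a solution with trace $b^\epsilon$. Call its measure $q_\epsilon$.

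The interval $[a/2,a]$ lies in the interior of the union of five consecutive intervals $[\beta,4\beta/3]$, $\beta\in\cB$. So \eqref{eq:bottom} and \eqref{eq:fatou} give
\begin{equation}\label{eq:meandecay}
\lim_{a\to0}a^{-1}\E\,q_\epsilon([a/2,a])=0 .
\end{equation}
By Fatou's lemma, $q_\epsilon$ decays at zero. The estimates pass to the limit by lower semicontinuity. If $\epsilon=0$, Theorem \ref{thm:unique} now completes the proof.

\smallskip\noindent\textbf{Boundary data that reach zero.}
Otherwise we are in case (b) or (c), and we let $\epsilon=1/j\to0$. By Theorem \ref{thm:unique}, $u_\epsilon$ decreases. In particular it converges in $L^1(\Omega\times U)$ at each fixed time, and $\cE_M(u_\epsilon)\le\cE_M(u_1)$. Passing to the limit in \eqref{eq:top} on three consecutive intervals, we find
\begin{equation}\label{eq:topuniform}
\lim_{M\to\infty}\sup_\epsilon\E\,q_\epsilon([M,M+1])=0 .
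\end{equation}
It remains to show that the convergence is uniform in time.

Let $\varphi$ solve $-\Delta\varphi=1$ in $U$, with $\varphi=0$ on $\partial U$. Then $\varphi>0$ in $U$, and $\varphi\in W^{2,s}(U)$ for all $s<\infty$ \cite[Thm.~9.15]{GT}, so $\varphi\in C^1(\bar U)$. For $\epsilon'<\epsilon$ and $h=\phi_\beta-\vartheta_M$, put
\[
X=\int_U\big(S(u_\epsilon)-S(u_{\epsilon'})\big)\varphi\ge0 .
\]
We compute $dX$ from \eqref{eq:renorm}, approximating $\varphi$ by $\varphi\iota_\gamma$. Let $A\ge0$ be the difference of the values of $\Phi_h+\frac12F_1\Psi_h$ at $u_\epsilon$ and at $u_{\epsilon'}$. The second order part of the drift is
\[
-\int_U\nabla A\cdot\nabla\varphi=-\int_UA+\int_{\partial U}A|\partial_{\hat\eta}\varphi|\le c\int_{\partial U}\big(\Phi(1)+F_1|\Psi(b\wedge1)|\big),
\]
which is finite in both cases. After an integration by parts, the rest of the drift involves only $\Psi_hF_2$, $h\sigma\sigma'$, $\nu_h$, $G_h$ and $h'\sigma^2$. These are bounded by $c_M$, the first because either $F_2=0$ or $\sigma'\in L^2(0,1)$. The integrand of the martingale is also bounded by $c_M$.

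Take a grid $(t_i)$ of mesh $\delta$. The Burkholder--Davis--Gundy inequality for fourth moments bounds the expected largest oscillation of the martingale over a cell by $c_M\delta^{1/4}$. Therefore
\[
\E\sup_tX_t\le\sum_i\E X_{t_i}+c_M\delta^{1/4}+c\,\E\Big(\int\vartheta_M'\,dq_\epsilon+\int\phi_\beta'\,dq_{\epsilon'}\Big).
\]
Let $\beta\to0$ using \eqref{eq:meandecay}, then $\epsilon,\epsilon'\to0$, then $\delta\to0$, and finally $M\to\infty$ using \eqref{eq:topuniform}. The right hand side tends to zero.

All the $u_\epsilon$ are dominated by $u_1$, whose path is compact in $L^1(U)$. The cutoff at $M$ and the weight $\varphi$ can therefore be removed, and $u_\epsilon$ is Cauchy in probability in $C([0,T];L^1(U))$. By Lemma \ref{lem:closure} its limit $\rho$ is a solution. It inherits the estimates and \eqref{eq:contraction}. By Theorem \ref{thm:unique}, any solution with the same data lies below every $u_\epsilon$, and hence below $\rho$.
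\end{proof}

Point three of Proposition \ref{prop:est} and \eqref{eq:top} correspond to the two energy estimates of \cite{Pop}, with the dependence on the boundary data absorbed into the constants.

\subsection{A counterexample for zero boundary data}\label{sec:counter}
The condition $\sigma'\in L^2(0,1)$ in case (b) cannot be dropped. For the square root, the It\^o correction is a logarithmic diffusion, and such diffusions are known to cause instantaneous extinction in the deterministic setting \cite{Vaz}. The data below satisfy all the hypotheses listed in the existence theorem of \cite{Pop}.

\begin{proposition}[Non-existence]\label{prop:counter}
Let $\Phi(\xi)=\xi$, $\sigma(\xi)=\sqrt\xi$, $\nu=0$, $f_1=1$, and $f_k=0$ for $k\ge2$. There is no stochastic kinetic solution with $\bar f=0$ and $\rho_0=1$.
\end{proposition}

\begin{proof}
Suppose that $\rho$ is one. Fix $M$ with $\E\,q([M,M+1])<\infty$, and let $h=\phi_\beta-\vartheta_M$. Let $\varphi$ solve $-\Delta\varphi=1$ with zero boundary values. Test \eqref{eq:renorm} with $\varphi\iota_\gamma$, discard the non-positive term $-\int\varphi\iota_\gamma\phi_\beta'\,dq$, take expectations and let $\gamma\to0$. Since $F_2=0$, $F_3=0$ and $\Phi_h(\rho),\Psi_h(\rho)\in H_0^1(U)$, we obtain
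\[
\E\IT\big(\Phi_h(\rho)+\tfrac12\Psi_h(\rho)\big)\le\int_U\varphi+\|\varphi\|_\infty\,\E\,q([M,M+1]).
\]
As $\beta\to0$, $\Psi_h(\xi)=\int_0^\xi h(s)/(4s)\,ds$ increases to infinity for every $\xi>0$. Hence $\rho=0$ almost everywhere on $\Omega\times[0,T]\times U$. This contradicts $\rho(0)=1$ and continuity in $L^1(U)$.
\end{proof}

\begin{remark}
When $\bar f=0$, one cannot expect \eqref{eq:decay} even without noise. For the solution $\rho=e^{-t}\sin x$ of the heat equation on $(0,\pi)$, the quantity $a^{-1}q([a/2,a])$ tends to $1-e^{-T}$. This is why Theorem \ref{thm:exist} singles out the largest solution in that case.
\end{remark}

\end{document}
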